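\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{stmt}{6pt}{6pt}{\slshape}{}{\scshape}{.}{8pt}{}
\newtheoremstyle{defn}{6pt}{6pt}{}{}{\scshape}{.}{8pt}{}
\theoremstyle{stmt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\theoremstyle{defn}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\AxA}{\textup{(A)}}
\newcommand{\AxG}{\textup{(G)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On continuity of intertwiners and operators determining the topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
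\maketitle

\begin{abstract}
The Johnson--Sinclair problem asks whether the absence of critical
eigenvalues and of divisible subspaces forces every linear map
intertwining two bounded operators to be continuous. Under the Proper
Forcing Axiom the answer is shown to be affirmative whenever the target
space is reflexive, with no further assumption on either operator. Under
the Continuum Hypothesis it is negative already for a unilateral shift and
a self-adjoint operator. The operators determining the topology of a
reflexive Banach space are characterized in a model of ZFC obtained without
large cardinals, and a subnormal Hilbert space operator is exhibited for
which this property is independent of ZFC.
\end{abstract}

\section{Introduction}

We work over $\C$. An \emph{operator} is a bounded linear map of a Banach
space into itself, while the words \emph{linear map} carry no assumption of
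continuity. An operator $T$ on $X$ \emph{determines the topology of} $X$ if
all complete norms on $X$ for which $T$ is bounded are equivalent. This
property has been studied for multiplication operators and for translations
\cite{vi1,vi2,jar,emv}. Shkarin \cite{shk} proved that the Volterra
operator lacks it on $C[0,1]$ and has it on the Hardy spaces, and he asked
for a criterion covering both his sufficient condition and the results on
multiplication operators. Behind all this work lies the following question.

\begin{question}
Which operators determine the topology of the space on which they act?
\end{question}

It is closely tied to one of the oldest problems on automatic continuity.
Let $T$ and $S$ be operators on $X$ and $Y$. An \emph{intertwiner} of the
pair $(T,S)$ is a linear map $\theta:X\to Y$ with $\theta T=S\theta$. A
\emph{critical eigenvalue} of the pair is an eigenvalue $\lambda$ of $S$
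such that $(T-\lambda)X$ has infinite codimension in $X$. A linear subspace
$D\subseteq Y$ is \emph{divisible} for $S$ if $(S-\lambda)D=D$ for all
$\lambda\in\C$. Finally, $T$ is \emph{algebraic} if it is annihilated by a
non-zero polynomial. Consider the conditions
\begin{itemize}
\item[\bf(J1)] $(T,S)$ has no critical eigenvalue;
\item[\bf(J2)] $T$ is algebraic or $S$ has no non-zero divisible subspace.
\end{itemize}
The first assertion below is due to Johnson and Sinclair \cite{js,sin}. We
repeat the argument because a small addition to it gives the second one.

\begin{proposition}\label{nec}
If \textup{(J1)} or \textup{(J2)} fails, then $(T,S)$ has a discontinuous
intertwiner. If moreover $T=S$, then $T$ does not determine the topology of
$X$.
\end{proposition}

\begin{proof}
We construct a discontinuous intertwiner $\theta$, with $\theta^2=0$ when
$T=S$. In that case $I+\theta$ is a linear bijection commuting with $T$, so
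$x\mapsto\|x+\theta x\|$ is an inequivalent complete norm for which $T$ is
bounded.

Let $\lambda$ be a critical eigenvalue and $y$ a corresponding eigenvector.
Put $\theta x=\varphi(x)y$, where $\varphi$ is a discontinuous functional
vanishing on $(T-\lambda)X$, and also at $y$ if $T=S$.

Now let (J2) fail, and regard $X$ and $Y$ as $\C[z]$-modules. Take
$y\neq0$ in a divisible subspace. Divisible $\C[z]$-modules are injective,
so there is a module map $h:\C(z)\to Y$ with $h(1)=y$. Since $T$ is not
algebraic, Kaplansky's theorem on locally algebraic operators gives
$x\in X$ annihilated by no non-zero polynomial in $T$. A non-zero entire
function is a polynomial times a function without zeros on $\sigma(T)$.
Hence the vectors $x_n=e^{nT}x$ are independent over $\C[z]$. Passing to
$X\otimes_{\C[z]}\C(z)$, we find a module map $\varphi:X\to\C(z)$ with
$\varphi(x_n)=n\|x_n\|$ for all but at most one $n$, and with
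$\varphi(y)=0$ if $T=S$. Then $\theta=h\varphi$ is a discontinuous
intertwiner. If $T=S$, the module endomorphism $\varphi h$ of $\C(z)$
vanishes at $1$. It is therefore zero, and $\theta^2=0$.
\end{proof}

\begin{question}[the Johnson--Sinclair problem]
Do \textup{(J1)} and \textup{(J2)} imply that every intertwiner of $(T,S)$
is continuous?
\end{question}

This question grew out of \cite{joh,js}; its history is told in
\cite[Chapters~5 and~6]{ln}. Sinclair \cite{sin} answered it affirmatively
when $\sigma(S)$ is countable. Laursen and Neumann \cite{ln1,ln} did so
when $T$ has the spectral decomposition property $(\delta)$ and the
algebraic spectral subspaces of $S$ corresponding to closed sets are
closed; see also \cite{lwz}. We show that for Hilbert spaces, and more
generally for reflexive spaces, the answer depends on the axioms of set
theory. As usual, CH is the Continuum Hypothesis and PFA is the Proper
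Forcing Axiom, which is consistent relative to a supercompact cardinal
\cite{jech}.

\begin{theorem}\label{main}
Assume \textup{PFA}. Let $T$ be an operator on an arbitrary Banach space
and $S$ an operator on a reflexive Banach space. Then all intertwiners of
$(T,S)$ are continuous if and only if \textup{(J1)} and \textup{(J2)} hold.
\end{theorem}

For Question~1 no large cardinals are needed. In Section~3 we formulate an
axiom \AxA, and prove that it follows from PFA and is consistent if ZFC is.

\begin{theorem}\label{top}
Assume \AxA. For an operator $T$ on a reflexive Banach space $X$ the
following conditions are equivalent.
\begin{itemize}
\item[\bf(D1)] $T$ determines the topology of $X$;
\item[\bf(D2)] $T$ has no non-zero divisible subspace, and $(T-\lambda)X$
has finite codimension for every eigenvalue $\lambda$ of $T$.
\end{itemize}
\end{theorem}

Under CH the situation is quite different. Let $U$ be the unilateral shift
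of countably infinite multiplicity, that is, multiplication by $z$ on the
Hardy space $H^2(\ell_2)$.

\begin{theorem}\label{ch}
Assume \textup{CH}. Suppose that an operator $S$ has a closed invariant
subspace $Z\neq\{0\}$ such that $(S-\lambda)Z$ is dense in $Z$ for every
$\lambda\in\C$. Then $(rU,S)$ has a discontinuous intertwiner for every
$r>\|S\|$.
\end{theorem}

\begin{corollary}\label{ind}
Let $M$ be the operator $Mg(t)=tg(t)$ on $L_2[0,1/2]$. Each of the
following statements is true under \AxA\ and false under \textup{CH}. Thus,
if \textup{ZFC} is consistent, each of them is independent of \textup{ZFC}.
\begin{itemize}
\item[\bf(I1)] Every linear map $\theta$ with $\theta U=M\theta$ is
continuous.
\item[\bf(I2)] The subnormal operator $U\oplus M$ determines the topology
of the Hilbert space $H^2(\ell_2)\oplus L_2[0,1/2]$.
\item[\bf(I3)] \textup{(D1)} and \textup{(D2)} are equivalent for all
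Hilbert space operators.
\end{itemize}
Moreover, the pair $(U,M)$ satisfies \textup{(J1)} and \textup{(J2)}.
\end{corollary}

\begin{proof}
Neither $U$ nor $M$ has eigenvalues, and
$\bigcap_n U^nH^2(\ell_2)=\{0\}$. If $g$ is in the range of $M-\lambda$,
where $0<\lambda<1/2$, then the mean of $|g|$ over
$[\lambda-\delta,\lambda+\delta]$ is $O(\delta^{1/2})$. By the Lebesgue
differentiation theorem the ranges of the operators $M-\lambda$ have zero
intersection. So $(U,M)$ satisfies (J1) and (J2), and $U\oplus M$ satisfies
(D2). Hence (I3) implies (I2). Next, (I2) implies (I1), since a
discontinuous intertwiner $\theta$ yields the inequivalent complete norm
$(f,g)\mapsto\|(f,g+\theta f)\|$. Under \AxA, statement (I3) holds by
Theorem~\ref{top}. Under CH, statement (I1) fails by Theorem~\ref{ch},
because every $M-\lambda$ has dense range.
\end{proof}

The outcome resembles that of Kaplansky's problem on homomorphisms from
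$C(K)$, see \cite{dal,dw}, although here there is only one operator on each
side. Our main step is to show that an arbitrary intertwiner is Borel
modulo the range of $(S-\lambda)^k$, uniformly in $\lambda$ outside a
countable set. In the absence of divisible subspaces these congruences
determine the intertwiner. On a suitable subspace it is then definable, and
so continuous.

Several ideas are borrowed. Axiom \AxA\ and its consistency proof are
modelled on Todor\v cevi\'c's Open Coloring Axiom \cite{tod}, which builds
on \cite{ars}. The use of such axioms to make arbitrary homomorphisms
definable is familiar from \cite{vel,far}, and the auxiliary binary
coordinate in Section~4 is a device of Moore \cite{moo}. Smooth and
analytic curves are forced through uncountable sets in \cite{bur,hk,sw}.
Theorem~\ref{ch} combines the Mittag-Leffler theorem with a filtration
argument of the kind used for almost free modules \cite{em}.

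Section~2 collects auxiliary results, all of them in ZFC. Section~3 deals
with axiom \AxA, and Section~4 contains the main step. Theorems~\ref{main}
and~\ref{top} are proved in Section~5 and Theorem~\ref{ch} in Section~6.
Section~7 is reserved for further consequences and open problems.

\section{Auxiliary results}

Throughout, $T$ and $S$ are operators on Banach spaces $X$ and $Y$, and
$B_X$ is the closed unit ball of $X$. We put
$$
\Phi=\{\lambda\in\C:(T-\lambda)X\text{ has finite codimension in }X\}.
$$
Recall that $(T-\lambda)X$ is closed for $\lambda\in\Phi$. Condition (J1)
says that $S-\lambda$ is injective for $\lambda\notin\Phi$. The first lemma
is standard.

\begin{lemma}\label{cancel}
Assume \textup{(J1)}. If $\theta$ is an intertwiner and $\theta q(T)$ is
continuous for some non-zero polynomial $q$, then $\theta$ is continuous.
\end{lemma}

\begin{proof}
By induction on the degree we may assume that $q(z)=z-\lambda$. If
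$S-\lambda$ is injective, continuity of $(S-\lambda)\theta$ implies that
$\theta$ has closed graph. Otherwise $\lambda\in\Phi$, and the open mapping
theorem shows that $\theta$ is continuous on the closed finite
codimensional subspace $(T-\lambda)X$.
\end{proof}

Let $D_\lambda$ be the set of $y_0\in Y$ for which there are
$y_1,y_2,\ldots\in Y$ with $y_n=(S-\lambda)y_{n+1}$ for all $n\geq0$. It is
the largest subspace $L$ with $L\subseteq(S-\lambda)L$, and it is invariant
under $S$.

\begin{lemma}\label{div}
\textup{(a)} The subspace $\bigcap_{\lambda\in\C}D_\lambda$ is divisible.

\textup{(b)} If $S-\lambda$ is injective or has range of finite
codimension, then $D_\lambda=\bigcap_{k}(S-\lambda)^kY$.
\end{lemma}

\begin{proof}
(a) Let $y$ lie in the intersection and write $y=(S-\lambda)v$ with
$v\in D_\lambda$. For $\mu\neq\lambda$ we have
$(\mu-\lambda)v=y-(S-\mu)v$. Hence $L=D_\mu+\C v$ satisfies
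$L\subseteq(S-\mu)L$, and $v\in D_\mu$.

(b) Put $R_k=(S-\lambda)^kY$, $R=\bigcap_kR_k$ and $N=\ker(S-\lambda)$.
There is $m$ such that $N\cap R_m\subseteq R$. This is clear if $N=\{0\}$.
In the other case $S-\lambda$ induces surjections
$R_k/R_{k+1}\to R_{k+1}/R_{k+2}$ of finite dimensional spaces. These are
eventually injective, so $N\cap R_k\subseteq R_{k+1}$ for all large $k$.
Given $y\in R$, write $y=(S-\lambda)v_k$ with $v_k\in R_k$. For $k\geq m$
we have $v_m-v_k\in N\cap R_m\subseteq R$, whence $v_m\in R$. Thus
$R\subseteq(S-\lambda)R$ and $R\subseteq D_\lambda$. The opposite inclusion
is obvious.
\end{proof}

\begin{lemma}\label{sep}
Assume \textup{(J1)} and let $\theta$ be a discontinuous intertwiner. There
is a separable closed $T$-invariant subspace $X_0$ such that
$\theta|_{X_0}$ is discontinuous and $(T|_{X_0},S)$ satisfies
\textup{(J1)}. If $Y$ is reflexive, there is also a bounded projection $P$
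with separable range, commuting with $S$, such that $P\theta|_{X_0}$ is
discontinuous.
\end{lemma}

\begin{proof}
Choose $x_n\to0$ with $\theta x_n\to y\neq0$. For $\lambda\in\Phi$ the open
mapping theorem gives a finite dimensional $N_\lambda\subseteq X$, a
constant $C_\lambda>0$ and a map $s_\lambda:X\to X$ such that
$x-(T-\lambda)s_\lambda(x)\in N_\lambda$ and
$\|s_\lambda(x)\|\leq C_\lambda\|x\|$. The discs
$\{z:|z-\lambda|<1/(2C_\lambda)\}$ with $\lambda$ in some countable set
$\Phi_0\subseteq\Phi$ cover $\Phi$. Let $X_0$ be the closure of a countable
$\mathbb Q(i)$-linear subspace that contains all $x_n$ and a basis of each
$N_\lambda$, and is invariant under $T$ and each $s_\lambda$, where
$\lambda\in\Phi_0$. If $z$ is in the disc centered at $\lambda\in\Phi_0$,
every $x\in X_0$ can be written as $c+(T-z)x'+x''$ with $c\in N_\lambda$,
$x',x''\in X_0$, $\|x'\|\leq2C_\lambda\|x\|$ and
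$\|x''\|\leq\frac34\|x\|$. Iteration gives $X_0=N_\lambda+(T-z)X_0$. This
proves the first assertion.

Let $Y$ be reflexive. By enlarging them alternately, we find separable
closed subspaces $Y_0\subseteq Y$ and $E\subseteq Y^*$ that norm each
other, are invariant under $S$ and $S^*$ respectively, and satisfy
$y\in Y_0$. As $E$ norms $Y_0$, the sum of $Y_0$ and the annihilator
$E_\perp\subseteq Y$ is direct and closed. A functional vanishing on this
sum lies in $E$ by reflexivity, and is zero because $Y_0$ norms $E$. So
$Y=Y_0\oplus E_\perp$, and the projection onto $Y_0$ has the required
properties.
\end{proof}

\section{An axiom on open graphs}

An \emph{open graph} on a separable metrizable space $W$ is a symmetric
open subset of $W^2$ disjoint from the diagonal.

\begin{definition}
A \emph{system} is a triple $(W,\KK,\PP)$ of the following kind. The space
$W$ is separable and metrizable, $\KK$ is a non-empty countable family of
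open graphs on $W$, and $\PP$ is a family of finite subsets of $W$ which
contains all singletons and is closed under taking subsets. For every $m$,
the set of $m$-tuples of distinct points forming a member of $\PP$ is a
union of countably many \emph{classes}. To each class there correspond
$K_1,\dots,K_m\in\KK$ such that for any two tuples $(w_i)$ and $(w_i')$ in
the class,
\begin{equation}\label{amal}
\begin{array}{l}
\text{if for each $i$ either $w_i=w_i'$ or $(w_i,w_i')\in K_i$,}\\
\text{then }\{w_1,\dots,w_m,w_1',\dots,w_m'\}\in\PP.
\end{array}
\end{equation}
A set $A\subseteq W$ is \emph{small} if $A^2\cap K=\varnothing$ for some
$K\in\KK$. The system is \emph{$\sigma$-small} if $W$ is a countable union
of small sets. A set $H\subseteq W$ is \emph{homogeneous} if all its finite
subsets belong to $\PP$.
\end{definition}

Singletons are small, and so is the closure of a small set. Our axioms are
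as follows.
\begin{itemize}
\item[\bf(G)] Every system that is not $\sigma$-small has an uncountable
homogeneous set.
\item[\bf(A)] Both \AxG\ and Martin's axiom ${\rm MA}(\aleph_1)$ hold.
\end{itemize}
When $\KK$ consists of one graph and $\PP$ is the family of its finite
cliques, \AxG\ is the Open Coloring Axiom. For the forcing terminology used
in this section, and only here, see \cite{jech}.

\begin{lemma}\label{ccc}
Assume \textup{CH}. If a system $(W,\KK,\PP)$ is not $\sigma$-small, then
some ccc poset of cardinality $\aleph_1$ forces that it has an uncountable
homogeneous set.
\end{lemma}

\begin{proof}
Take an increasing sequence $(\mathcal M_\alpha)_{\alpha<\omega_1}$ of
countable elementary submodels of a large $H_\kappa$, together with points
$w_\alpha\in W\cap\mathcal M_{\alpha+1}$, such that:
$\mathcal M_0$ contains the system and a countable base of $W$; the point
$w_\alpha$ lies in no small set belonging to $\mathcal M_\alpha$; and every
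closed subset of a finite power of $W$ belongs to some $\mathcal M_\alpha$.
The last requirement can be met by CH. The points $w_\alpha$ are distinct.

\emph{Claim.} Let $C\subseteq W^t$, $C\in\mathcal M_\alpha$,
$\alpha\leq\alpha_1<\dots<\alpha_t$ and
$(w_{\alpha_1},\dots,w_{\alpha_t})\in C$. For any $K_1,\dots,K_t\in\KK$
there is $(v_1,\dots,v_t)\in C$ with $(v_i,w_{\alpha_i})\in K_i$ for all
$i$.

We use induction on $t$, the case $t=0$ being trivial. The set
$A=\{v:(w_{\alpha_1},\dots,w_{\alpha_{t-1}},v)\in C\}$ belongs to
$\mathcal M_{\alpha_t}$ and contains $w_{\alpha_t}$. The points of $A$
without a $K_t$-neighbor in $A$ form a small set belonging to
$\mathcal M_{\alpha_t}$. Hence $w_{\alpha_t}$ has a $K_t$-neighbor
$v\in A$. Choose a basic open set $O\ni v$ with
$O\times\{w_{\alpha_t}\}\subseteq K_t$. The claim follows by applying the
induction hypothesis to the set
$\{\bar u\in W^{t-1}:(\bar u,v')\in C\text{ for some }v'\in O\}$, which
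belongs to $\mathcal M_\alpha$.

Let $\mathbb P$ consist of the members of $\PP$ contained in
$\{w_\alpha:\alpha<\omega_1\}$, ordered by reverse inclusion. Any
uncountable subset of $\mathbb P$ contains an uncountable $\Delta$-system
of sets of equal size. List each of these sets by writing first the root,
in a fixed order, and then the remaining $t\geq1$ points, its \emph{tail},
by increasing index. We may assume that all resulting tuples lie in one
class. The closure $C\subseteq W^t$ of the set of tails belongs to some
$\mathcal M_\alpha$. Since the tails are disjoint, one of them has all its
indices above $\alpha$. Apply the claim to this tail and to the last $t$
graphs of the class. As the graphs are open, $(v_1,\dots,v_t)$ can be taken
to be another tail. By (\ref{amal}) the two corresponding conditions are
compatible. Thus $\mathbb P$ is ccc.

By the ccc, some condition forces that uncountably many of the singletons
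$\{w_\alpha\}$ belong to the generic filter. The union of the filter is
homogeneous, so the part of $\mathbb P$ below this condition is as
required.
\end{proof}

\begin{proposition}\label{con}
\textup{PFA} implies \AxA. If \textup{ZFC} is consistent, then so is
$\textup{ZFC}+\AxA$.
\end{proposition}

\begin{proof}
PFA implies ${\rm MA}(\aleph_1)$. Given a system that is not
$\sigma$-small, first force CH with a $\sigma$-closed poset. No new
sequences of closed subsets of $W$ appear, so the system is still not
$\sigma$-small. Then force with the poset of Lemma~\ref{ccc}. The two-step
iteration is proper and has a name $\dot h$ for an injection
$\omega_1\to W$ with homogeneous range. A filter meeting the $\aleph_1$
dense sets that decide the values of $\dot h$ yields an uncountable
homogeneous set.

The second assertion is obtained by the iteration used for the Open
Coloring Axiom. We may assume that $W$ lies in the Hilbert cube $Q$ and
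that each $K\in\KK$ is the trace of an open set $\tilde K\subseteq Q^2$.
Being $\sigma$-small then means that $W$ is covered by compact sets
$F_n\subseteq Q$ with $F_n^2\cap\tilde K_n=\varnothing$ for some
$K_n\in\KK$. Such a sequence $(F_n)$ is coded by a real.

Start from a model of GCH and $\diamondsuit(E)$, where
$E=\{\delta<\omega_2:{\rm cf}\,\delta=\omega_1\}$. Perform a finite support
iteration of length $\omega_2$ of ccc posets of cardinality at most
$\aleph_1$. Every intermediate model $V_\delta$, $\delta<\omega_2$,
satisfies CH. Use the stages outside $E$ for the usual bookkeeping that
gives ${\rm MA}(\aleph_1)$. If at $\delta\in E$ the diamond sequence
predicts a name for a system of $V_\delta$ that is not $\sigma$-small
there, use the poset of Lemma~\ref{ccc}.

Consider a system in the final model that is not $\sigma$-small. Fix a name
for it and for its classes, coded as a subset of $\omega_2$. For
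$\delta\in E$ every real of $V_\delta$ appears at an earlier stage, and
each stage has only $\aleph_1$ reals. By the ccc and a closure argument,
all $\delta\in E$ in some club therefore have two properties. First, the
part of the name below $\delta$ names the restriction of the system to
$W\cap V_\delta$, which thus belongs to $V_\delta$. Second, every sequence
$(F_n)$ as above coded in $V_\delta$ misses a point of $W\cap V_\delta$.
At one such $\delta$ the name is predicted, and an uncountable homogeneous
set is added. It stays uncountable by the ccc.
\end{proof}

\section{Intertwiners modulo ranges}

For $\lambda\in\C$ and $k\in\N$ put
$$
Y_{\lambda,k}=\bigcup_{n=1}^\infty n\,\overline{(S-\lambda)^kB_Y}.
$$
This is a linear subspace containing $(S-\lambda)^kY$. If $Y$ is reflexive,
the two coincide, because $(S-\lambda)^kB_Y$ is weakly compact. The set
$\{(\lambda,y):y\in Y_{\lambda,k}\}$ is an $F_\sigma$ subset of
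$\C\times Y$. The whole section is devoted to the following result.

\begin{proposition}\label{borel}
Assume \AxG. Let $X$ and $Y$ be separable, $\theta$ an intertwiner of
$(T,S)$, and $k\in\N$. Then there is a countable set
$\Lambda_k\subseteq\C$ such that the set
$$
G_k=\{(\lambda,x,y)\in(\C\setminus\Lambda_k)\times X\times Y:
y-\theta x\in Y_{\lambda,k}\}
$$
is Borel.
\end{proposition}

It suffices to make $G_k$ analytic. Indeed, its complement in
$(\C\setminus\Lambda_k)\times X\times Y$ consists of the triples
$(\lambda,x,y)$ for which there is $y'$ with $(\lambda,x,y')\in G_k$ and
$y-y'\notin Y_{\lambda,k}$. So the complement is then analytic too, and
Souslin's theorem applies.

We may also assume that \emph{$X$ is a dual space and $T$ is weak$^*$
continuous}. To see this, take a dense sequence $(x_i)$ in $B_X$ and
$r>\|T\|$. Let $\tilde X$ be the $\ell_1$-space with unit vectors $e_{i,j}$,
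$i\geq1$, $j\geq0$, and put $\tilde Te_{i,j}=re_{i,j+1}$ and
$\pi e_{i,j}=r^{-j}T^jx_i$. Then $\tilde T$ is weak$^*$ continuous,
$\pi:\tilde X\to X$ is a bounded surjection, and $\theta\pi$ intertwines
$\tilde T$ and $S$. The set $G_k$ for $\theta$ is a continuous image of the
corresponding set for $\theta\pi$.

From now on $k$ is fixed, and we write
$$
a_\lambda=(T-\lambda)^k,\qquad b_\lambda=(S-\lambda)^k.
$$

\subsection{Interpolation}

For $\lambda\neq\mu$ and $h\in X$ let
$$
\rho_T(\lambda,\mu;h)=\inf\{\max(\|u\|,\|v\|):h=a_\lambda u+a_\mu v\},
$$
and define $\rho_S$ in the same way using $b_\lambda$ and $b_\mu$. By the
B\'ezout identity, $\rho_T(\lambda,\mu;\cdot)$ is a norm equivalent to that
of $X$, with constants locally uniform in $(\lambda,\mu)$. A bounded
representation of $h$ for one pair of parameters is a representation up to
a small error for all nearby pairs. Hence $\rho_T$, and likewise $\rho_S$,
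is jointly continuous on its domain.

The next lemma is a Chinese remainder theorem whose bounds survive when
$\lambda_i$ and $\lambda_i'$ come close to each other or coincide.

\begin{lemma}\label{crt}
Let $\lambda_1^0,\dots,\lambda_m^0$ be distinct. There is $C>0$ such that
the following holds whenever $\lambda_i$ and $\lambda_i'$ are close enough
to $\lambda_i^0$ for all $i$. If $\eta>0$ and
$h\in\eta(a_{\lambda_i}B_X+a_{\lambda_i'}B_X)$ for every $i$, then
$h=g+g'$ with
$$
g\in\bigcap_{i=1}^m C\eta\,a_{\lambda_i}B_X,\qquad
g'\in\bigcap_{i=1}^m C\eta\,a_{\lambda_i'}B_X.
$$
\end{lemma}

\begin{proof}
Put $c_i=\prod_{j\neq i}a_{\lambda_j}a_{\lambda_j'}$. The polynomials
$\prod_{j\neq i}(z-\lambda_j^0)^{2k}$, $1\leq i\leq m$, have no common
zero. So there are polynomials $r_i$ with $\sum_ir_i(T)c_i=I$ when
$\lambda_j=\lambda_j'=\lambda_j^0$ for all $j$. For nearby parameters this
sum is within $1/2$ of $I$. Multiplying by its inverse, we obtain uniformly
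bounded operators $R_i$, commuting with $T$, such that $\sum_iR_ic_i=I$.
Write $h=a_{\lambda_i}s_i+a_{\lambda_i'}s_i'$ with
$\|s_i\|,\|s_i'\|\leq\eta$, and put
$$
g=\sum_iR_ic_ia_{\lambda_i}s_i,\qquad g'=\sum_iR_ic_ia_{\lambda_i'}s_i'.
$$
Then $h=g+g'$. Every term of $g$ contains all the factors $a_{\lambda_j}$,
and every term of $g'$ contains all the factors $a_{\lambda_j'}$.
\end{proof}

\subsection{A covering by closed sets}

The following lemma is the only place where \AxG\ is used.

\begin{lemma}\label{cover}
There are closed sets $C_j\subseteq\C\times X\times Y$, vectors $d_j\in X$
and numbers $\eps_j>0$, $n_j\geq0$ $(j\in\N)$ with the following
properties.
\begin{itemize}
\item[\bf(C1)] Every triple $(\lambda,x,\theta x)$ belongs to some $C_j$.
\item[\bf(C2)] If $(\lambda,x,y),(\lambda',x',y')\in C_j$,
$\lambda\neq\lambda'$ and
$$
\rho_T\bigl(\lambda,\lambda';x-x'+(a_\lambda-a_{\lambda'})d_j\bigr)<\eps_j,
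$$
then $\rho_S(\lambda,\lambda';y-y')\leq n_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the separable metrizable space
$$
W=\{(\lambda,x,\theta x,\alpha):\lambda\in\C,\ x\in X,\
\alpha\in\{0,1\}^\N\}\subseteq\C\times X\times Y\times\{0,1\}^\N.
$$
We write $w=(\lambda,x,\theta x,\alpha)$, and indices or primes on $w$ are
inherited by its coordinates. For $\alpha\neq\alpha'$ let
$\Delta(\alpha,\alpha')$ be the length of their longest common initial
segment. Let $\Gamma$ be the set of pairs $(w,w')$ with
$$
\lambda\neq\lambda',\qquad\alpha\neq\alpha',\qquad
\rho_S(\lambda,\lambda';\theta x-\theta x')>\Delta(\alpha,\alpha').
$$
For $d$ in a fixed countable dense subset of $X$ and rational $\eps>0$ put
$$
K_{d,\eps}=\{(w,w')\in\Gamma:
\rho_T(\lambda,\lambda';x-x'+(a_\lambda-a_{\lambda'})d)<\eps\}.
$$
Both $\Gamma$ and the sets $K_{d,\eps}$ are open graphs. Let $\KK$ be the
family of all $K_{d,\eps}$. Let $\PP$ consist of the finite
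$\Gamma$-cliques $\{w_1,\dots,w_m\}$ for which there are $f\in X$ and
$u_i\in X$ with
\begin{equation}\label{wit}
f=x_i+a_{\lambda_i}u_i,\qquad\|u_i\|<1\qquad(1\leq i\leq m).
\end{equation}

\emph{Step 1: $(W,\KK,\PP)$ is a system.} Clearly $\PP$ contains the
singletons and is closed under taking subsets. Let
$\Omega_m\subseteq W^m\times X^m$ be the set of $((w_i),(u_i))$ such that
the $w_i$ are pairwise $\Gamma$-adjacent and (\ref{wit}) holds for some
$f$. Fix a point $((w_i^0),(u_i^0))$ of $\Omega_m$. The numbers
$\lambda_i^0$ are distinct, so Lemma~\ref{crt} provides a constant $C$.
Choose a rational $\eps>0$ and vectors $d_i$ from our dense set with
$$
\max_i\|u_i^0\|+2\eps+2C\eps<1,\qquad\|d_i-u_i^0\|<\eps.
$$
Take a neighborhood of the fixed point in $\Omega_m$ so small that for any
two of its elements $((w_i),(u_i))$ and $((w_i'),(u_i'))$ the following
hold: Lemma~\ref{crt} applies to $(\lambda_i)$ and $(\lambda_i')$; the
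vectors $u_i$ and $u_i'$ are at distance less than $\eps$ from $d_i$; and
$(w_i,w_j')\in\Gamma$ for $i\neq j$.

Suppose that for each $i$ either $w_i=w_i'$ or
$(w_i,w_i')\in K_{d_i,\eps}$. The union of the two tuples is then a
$\Gamma$-clique. Let $f$ and $f'$ be the vectors given by (\ref{wit}). For
each $i$,
$$
f-f'=\bigl[x_i-x_i'+(a_{\lambda_i}-a_{\lambda_i'})d_i\bigr]
+a_{\lambda_i}(u_i-d_i)-a_{\lambda_i'}(u_i'-d_i).
$$
The bracket either vanishes or lies in
$\eps(a_{\lambda_i}B_X+a_{\lambda_i'}B_X)$. Lemma~\ref{crt} with
$\eta=2\eps$ gives a decomposition $f-f'=g+g'$. The vector $f-g=f'+g'$
belongs to both
$$
x_i+a_{\lambda_i}(u_i+2C\eps B_X)\quad\text{and}\quad
x_i'+a_{\lambda_i'}(u_i'+2C\eps B_X)
$$
for every $i$. By the choice of $\eps$, the union of the two tuples belongs
to $\PP$. Countably many such neighborhoods cover $\Omega_m$, and their
projections to $W^m$ serve as the classes.

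\emph{Step 2: there is no uncountable homogeneous set.} Let $H$ be one. The
sets $x+a_\lambda B_X$, $w\in H$, are weak$^*$ compact and have the finite
intersection property. Hence there is a single $f\in X$ with
$f=x+a_\lambda u_w$ for every $w\in H$ and suitable $u_w$. For some
$n\in\N$ infinitely many $w\in H$ satisfy $\|\theta u_w\|\leq n$. Two of
them, $w$ and $w'$, have $\Delta(\alpha,\alpha')\geq n$. Applying $\theta$
to the two expressions for $f$, we get
$$
\theta x-\theta x'=b_{\lambda'}\theta u_{w'}-b_\lambda\theta u_w.
$$
So $\rho_S(\lambda,\lambda';\theta x-\theta x')\leq n\leq
\Delta(\alpha,\alpha')$, contrary to $(w,w')\in\Gamma$.

\emph{Step 3: the sets $C_j$.} By \AxG, $W=\bigcup_lW_l$, where $W_l^2$ is
disjoint from some $K_{d,\eps}$ depending on $l$. For a finite binary word
$s$ let $[s]$ be the set of its infinite extensions. Let $P_{l,s}$ be the
set of triples $(\lambda,x,\theta x)$ such that
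$\{\alpha:(\lambda,x,\theta x,\alpha)\in W_l\}$ is dense in $[s]$. By the
Baire theorem every triple $(\lambda,x,\theta x)$ lies in some $P_{l,s}$.

Any two triples in $P_{l,s}$ can be completed to points of $W_l$ with
$\alpha\in[s0]$ and $\alpha'\in[s1]$, so that $\Delta(\alpha,\alpha')$
equals the length $|s|$ of $s$. These points are not
$K_{d,\eps}$-adjacent. Hence $P_{l,s}$ satisfies (C2) with the data $d$,
$\eps$, $|s|$. A violation of (C2) is an open condition on a pair of
triples, so the closure of $P_{l,s}$ satisfies (C2) as well. It remains to
enumerate these closures.
\end{proof}

The set in (C1) depends on $(\lambda,x)$ in an uncontrolled way. A gliding
hump argument removes this dependence locally. Here a \emph{perfect} set is
a closed set without isolated points.

\begin{lemma}\label{hump}
Let $F\subseteq\C$ be non-empty and perfect. There are $j\in\N$, a
non-empty relatively open set $V\subseteq F$ and an open ball
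$O\subseteq X$ with the following property. For all $\lambda\in V$ and
$x\in O$ there is $\tilde x\in x+\frac{\eps_j}2a_\lambda B_X$ such that
$(\lambda,\tilde x,\theta\tilde x)\in C_j$.
\end{lemma}

\begin{proof}
Suppose not. Enumerate as $(j_m,V_m)_{m\in\N}$ all pairs consisting of a
positive integer and a non-empty member of a countable base of $F$. Put
$\eta_m=\eps_{j_m}/4$ and $x_0=0$. We choose $\lambda_m\in V_m$ and
$x_m\in X$ recursively, writing $q_m=a_{\lambda_1}\cdots a_{\lambda_m}$ and
$q_0=I$. For $i\leq m$ let $q_{m,i}$ be the product $q_m$ with its $i$th
factor omitted.

At stage $m$ take a non-empty bounded relatively open set
$V'\subseteq V_m$ whose closure avoids $\lambda_1,\dots,\lambda_{m-1}$.
By the B\'ezout identity there is $C$ such that, for every $\lambda\in V'$,
each $v\in X$ can be written as $q_{m-1}h+a_\lambda g$ with
$\|h\|,\|g\|\leq C\|v\|$. Apply our supposition to $j_m$, $V'$ and the ball
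of radius $\delta$ about $x_{m-1}$. We get $\lambda_m\in V'$ and a point
$z_m$ of this ball such that
\begin{equation}\label{avoid}
(\lambda_m,x,\theta x)\notin C_{j_m}\quad\text{for all }
x\in z_m+2\eta_ma_{\lambda_m}B_X.
\end{equation}
Write $z_m-x_{m-1}=q_{m-1}h_m+a_{\lambda_m}g_m$ with
$\|h_m\|,\|g_m\|\leq C\delta$, and put
$$
x_m=x_{m-1}+q_{m-1}h_m=z_m-a_{\lambda_m}g_m.
$$
If $\delta$ was chosen small enough, then $\|g_m\|\leq\eta_m$ and
$\|q_{m-1,i}h_m\|\leq2^{-m}\eta_i$ for all $i<m$.

These bounds show that $x=\lim x_m$ exists and that, for every $i$,
$$
x-z_i=a_{\lambda_i}\Bigl(-g_i+\sum_{m>i}q_{m-1,i}h_m\Bigr)
\in2\eta_ia_{\lambda_i}B_X.
$$
By (\ref{avoid}), $(\lambda_m,x,\theta x)\notin C_{j_m}$ for all $m$. On
the other hand, the closed sets
$\{\lambda\in F:(\lambda,x,\theta x)\in C_j\}$ cover $F$ by (C1). By the
Baire theorem there is $m$ such that the set with index $j_m$ contains
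$V_m$. As $\lambda_m\in V_m$, this is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{borel}}

For $E\subseteq\C$ put
$G(E)=\{(\lambda,x,y)\in E\times X\times Y:y-\theta x\in Y_{\lambda,k}\}$.
We first show that $G(V)$ is analytic whenever $j$, $V$ and $O$ are given
by Lemma~\ref{hump}. For $\lambda\in V$ and $x\in O$ let
$$
\Pi(\lambda,x)=\{y\in Y:(\lambda,x+a_\lambda u,y)\in C_j
\text{ for some $u$ with }\|u\|\leq\eps_j/2\}.
$$
The relation $y\in\Pi(\lambda,x)$ is analytic. By Lemma~\ref{hump},
$\Pi(\lambda,x)$ contains a vector $y^*\in\theta x+b_\lambda Y$. We claim
that
\begin{equation}\label{pred}
\Pi(\lambda,x)\subseteq\theta x+Y_{\lambda,k}.
\end{equation}

Let $y\in\Pi(\lambda,x)$, with witness $u$. Take
$\lambda'\in V\setminus\{\lambda\}$ so close to $\lambda$ that
$x'=x+(a_\lambda-a_{\lambda'})d_j$ lies in $O$. Choose
$y'\in\Pi(\lambda',x')$, with witness $u'$. Then
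$$
(x+a_\lambda u)-(x'+a_{\lambda'}u')+(a_\lambda-a_{\lambda'})d_j
=a_\lambda u-a_{\lambda'}u',
$$
so (C2) gives $\rho_S(\lambda,\lambda';y-y')\leq n_j$. The same estimate
holds with $y^*$ in place of $y$. Consequently
$$
y-y^*\in(2n_j+1)(b_\lambda B_Y+b_{\lambda'}B_Y).
$$
Since $V$ has no isolated points, we can let $\lambda'\to\lambda$. We
obtain $y-y^*\in(4n_j+2)\overline{b_\lambda B_Y}$, which proves
(\ref{pred}).

Let $x_0$ be the center of $O$, and let $\lambda\in V$, $x\in X$, $y\in Y$.
By (\ref{pred}) and the linearity of $\theta$, the triple $(\lambda,x,y)$
belongs to $G(V)$ if and only if there are $t>0$ and $y'\in Y$ with
$$
x_0+tx\in O,\qquad y'\in\Pi(\lambda,x_0+tx),\qquad
y'-\theta x_0-ty\in Y_{\lambda,k}.
$$
Only the single value $\theta x_0$ of $\theta$ occurs here. Hence $G(V)$ is
analytic.

Call an open set $\Omega\subseteq\C$ \emph{good} if
$G(\Omega\setminus\Lambda)$ is analytic for some countable $\Lambda$.
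Countable unions of good sets are good, so by the Lindel\"of property there
is a largest good set $\Omega$. Its complement $F$ has no isolated points,
since such a point could be added to $\Omega$. If $F\neq\varnothing$, the
above gives a non-empty relatively open $V\subseteq F$ with $G(V)$
analytic. Then $\Omega\cup V$ is open and good, contradicting maximality.
Thus $\Omega=\C$, and the proposition is proved. \qed

\section{Proofs of Theorems~\ref{main} and~\ref{top}}

We use three known facts. A linear map between separable Banach spaces is
continuous if preimages of open sets have the Baire property
\cite[Theorem~9.10]{kec}. Under ${\rm MA}(\aleph_1)$ all
$\boldsymbol\Sigma^1_2$ sets, that is, projections of coanalytic sets, have
the Baire property \cite{ms,jech}. Finally, PFA implies projective
determinacy \cite{ste}, and hence that all projective sets have the Baire
property \cite[Section~38]{kec}. Put
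$$
Y_\infty=\bigcap_{\lambda\in\C}\ \bigcap_{k\in\N}Y_{\lambda,k}.
$$

\begin{lemma}\label{def}
Assume \AxG. Let $X$ and $Y$ be separable, let \textup{(J1)} hold, and let
$\theta$ be a discontinuous intertwiner. Then there is a bounded linear map
$J:c_0\to X$ such that $\theta J$ is discontinuous and the set
$$
\mathcal G=\{(t,y)\in c_0\times Y:y-\theta Jt\in Y_\infty\}
$$
is coanalytic.
\end{lemma}

\begin{proof}
Let $\Lambda=\{\mu_1,\mu_2,\dots\}$ be a countable set containing all the
sets $\Lambda_k$ of Proposition~\ref{borel}, and put
$p_n(z)=\prod_{i=1}^n(z-\mu_i)^n$. By Lemma~\ref{cancel} each
$\theta p_n(T)$ is discontinuous. So we can choose $x_n\in X$ such that
$\|\theta p_n(T)x_n\|\geq n$, while $\|r(T)x_n\|\leq2^{-n}$ for each of the
finitely many monic divisors $r$ of $p_n$. Put
$$
Jt=\sum_{n=1}^\infty t_np_n(T)x_n.
$$
Then $J$ is bounded and $\theta J$ is not. For $n\geq\max(i,k)$ the
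polynomial $p_n$ is divisible by $(z-\mu_i)^k$. By the choice of the $x_n$,
the part of the series with $n\geq\max(i,k)$ therefore lies in
$(T-\mu_i)^kX$. It follows that $(t,y)\in\mathcal G$ if and only if both of
the following hold:
\begin{align*}
&(\lambda,Jt,y)\in G_k&&\text{for all $k\in\N$ and
$\lambda\in\C\setminus\Lambda$};\\
&y-\sum_{n<\max(i,k)}t_n\,\theta p_n(T)x_n\in Y_{\mu_i,k}
&&\text{for all }i,k\in\N.
\end{align*}
The first condition is coanalytic and the second is Borel.
\end{proof}

\begin{proposition}\label{zero}
Assume \AxA. Let $X$ be arbitrary and let $Y$ be reflexive or separable. If
\textup{(J1)} holds and $Y_\infty=\{0\}$, then every intertwiner of $(T,S)$
is continuous.
\end{proposition}

\begin{proof}
Let $\theta$ be a discontinuous intertwiner. Both hypotheses survive the
restriction of $S$ to a closed invariant subspace. By Lemma~\ref{sep} we
may thus assume that $X$ and $Y$ are separable. The set $\mathcal G$ of
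Lemma~\ref{def} is now the graph of $\theta J$. As it is coanalytic, the
preimages of open sets under $\theta J$ are $\boldsymbol\Sigma^1_2$ and
have the Baire property. Hence $\theta J$ is continuous, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{top}}

An algebraic operator has no non-zero divisible subspace. So (D2) says
exactly that $(T,T)$ satisfies (J1) and (J2), and (D1) implies (D2) by
Proposition~\ref{nec}.

Assume (D2), and let $\|\cdot\|_1$ be a complete norm on $X$ for which $T$
is bounded. The identity map from $(X,\|\cdot\|_1)$ to the reflexive space
$Y=(X,\|\cdot\|)$ is an intertwiner of a pair satisfying (J1). Every
$T-\lambda$ is injective or has range of finite codimension. By reflexivity
and Lemma~\ref{div}, $Y_\infty=\bigcap_\lambda D_\lambda=\{0\}$.
Proposition~\ref{zero} shows that the identity map is continuous, and the
two norms are equivalent by the open mapping theorem. \qed

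\subsection{Proof of Theorem~\ref{main}}

Necessity is Proposition~\ref{nec}. Assume (J1) and (J2). If $T$ is
algebraic, all intertwiners are continuous by Lemma~\ref{cancel}. So let
$S$ have no non-zero divisible subspace, and suppose that $\theta$ is a
discontinuous intertwiner. By Lemma~\ref{sep} we may assume that $X$ and
$Y$ are separable, with $Y$ still reflexive. Let $J$ and $\mathcal G$ be
given by Lemma~\ref{def}, which applies by Proposition~\ref{con}. The space
$Y_\infty$ may now be non-zero, so we need one more condition to single out
the graph of $\theta J$.

Let $N$ be the linear span of a dense sequence in $X$. The graph of
$\theta|_N$ is $\sigma$-compact. For $\lambda\in\Phi$ we have
$X=N+(T-\lambda)X$, because $(T-\lambda)X$ is closed and of finite
codimension. Let $\mathcal G'$ be the set of $(t,y)\in\mathcal G$ with the
following property: for every $\lambda\in\C$ and all sequences $(v_n)$ in
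$X$ and $(c_n)$ in $N$ such that
\begin{equation}\label{chain}
v_0=Jt,\qquad v_n=c_n+(T-\lambda)v_{n+1}\quad(n\geq0),
\end{equation}
there is a sequence $(y_n)$ in $Y$ such that
$$
y_0=y,\qquad y_n=\theta c_n+(S-\lambda)y_{n+1}\quad(n\geq0).
$$
The set $\mathcal G'$ is projective. It contains the graph of $\theta J$,
as one sees by taking $y_n=\theta v_n$.

Conversely, let $(t,y)\in\mathcal G'$ and $e=y-\theta Jt$. If
$\lambda\in\Phi$, sequences satisfying (\ref{chain}) exist, and the vectors
$y_n-\theta v_n$ show that $e\in D_\lambda$. If $\lambda\notin\Phi$, then
$S-\lambda$ is injective by (J1). Since $e\in Y_\infty$ and $Y$ is
reflexive, Lemma~\ref{div}(b) gives $e\in D_\lambda$ again. By
Lemma~\ref{div}(a), $e=0$. Thus the graph of $\theta J$ is the projective
set $\mathcal G'$. Preimages of open sets under $\theta J$ have the Baire
property, so $\theta J$ is continuous. This contradicts the choice of $J$.
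\qed

\section{Proof of Theorem~\ref{ch}}

Replacing $Y$ by $Z$ and $S$ by $S|_Z/r$, we may assume that $r=1$,
$\|S\|<1$, $Y\neq\{0\}$ and every $S-\lambda$ has dense range. Fix $s$ with
$\|S\|<s<1$, and let $A$ be the ring of germs of holomorphic functions on
the closed disc $\{|z|\leq s\}$. Every non-zero element of $A$ is a
polynomial times a unit, so $A$ is a principal ideal domain. The
holomorphic functional calculus makes $Y$ an $A$-module, and $a(S)$ has
dense range for every non-zero $a\in A$.

Taking coordinates embeds $H^2(\ell_2)$ in the $A$-module $A^\N$. Under
this embedding $U$ becomes multiplication by $z$, and the constant
functions $e_n$ given by the standard basis of $\ell_2$ become the unit
vectors. For $E\subseteq A^\N$ let $[E]$ be the set of $f\in A^\N$ such
that $af$ lies in the $A$-span of $E$ for some non-zero $a\in A$.

\begin{lemma}\label{cg}
If $E$ is countable, then the module $[E]$ is countably generated.
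\end{lemma}

\begin{proof}
It suffices to show that $[E]$ is finitely generated when
$E=\{f_1,\dots,f_n\}$ is independent over $A$. Some $n\times n$ minor $a$
of the matrix with rows $f_i$ is non-zero. By Cramer's rule,
multiplication by $a$ embeds $[E]$ in $Af_1+\dots+Af_n$. Since $A$ is
Noetherian, the assertion follows.
\end{proof}

\begin{lemma}\label{ext}
Let $L\subseteq L'$ be $A$-modules such that $L'/L$ is countably generated
and torsion-free of rank one. Then every module map $\theta:L\to Y$ extends
to $L'$.
\end{lemma}

\begin{proof}
Finitely generated submodules of $L'/L$ are cyclic. Hence $L'$ is an
increasing union of modules $L\oplus Ag_n$, where $g_n\notin L$ and
$g_n=a_ng_{n+1}+h_n$ with $h_n\in L$ and $0\neq a_n\in A$. The maps
$y\mapsto a_n(S)y+\theta h_n$ are continuous and have dense range in $Y$.
The Mittag-Leffler theorem \cite[Appendix~A.1]{dal} says that an inverse
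sequence of non-empty complete metric spaces and continuous maps with dense
range has non-empty limit. So there are $y_n\in Y$ with
$y_n=a_n(S)y_{n+1}+\theta h_n$ for all $n$. The formulas
$\theta(h+ag_n)=\theta h+a(S)y_n$, where $h\in L$ and $a\in A$, are
compatible and define the extension.
\end{proof}

By CH, the module $A^\N$ has cardinality $\aleph_1$. Extend
$e_1,e_2,\dots$ to a maximal $A$-independent family
$(f_\beta)_{\beta<\gamma}$, with $\gamma\leq\omega_1$ and with the $e_n$ as
its first $\omega$ terms. Put $L_\beta=[\{f_\xi:\xi<\beta\}]$. This is an
increasing chain, continuous at limit ordinals, with $L_\gamma=A^\N$. The
module $L_\omega$ consists of the finitely supported sequences and is free
with basis $(e_n)$. Fix a non-zero $y\in Y$ and define $\theta$ on
$L_\omega$ by $\theta e_n=ny$.

For $\omega\leq\beta<\gamma$ the quotient $L_{\beta+1}/L_\beta$ is
torsion-free of rank one. It is countably generated by Lemma~\ref{cg},
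since $\beta$ is countable. Lemma~\ref{ext} and transfinite recursion
extend $\theta$ to a module map $A^\N\to Y$. Its restriction to
$H^2(\ell_2)$ intertwines $U$ and $S$, and is unbounded on the orthonormal
sequence $(e_n)$. \qed

\section{Concluding remarks}

\noindent{\bf 1.} Let $\mathfrak S$ be the separating space of an
intertwiner $\theta$, that is, the set of limits of $\theta x_n$ with
$x_n\to0$. The stability lemma \cite[Lemma~1.6]{sinb} says that for any
polynomials $p_1,p_2,\dots$ the closures of
$p_1(S)\cdots p_n(S)\mathfrak S$ are eventually equal. This already answers
Problem~1 of \cite{shk} in ZFC: an injective operator $T$ on $X$ with
$\bigcap_n\overline{T^nX}=\{0\}$ determines the topology. Indeed, for the
identity map from $X$ with another complete norm making $T$ bounded, the
lemma gives $T^n\mathfrak S=\{0\}$ for some $n$, whence
$\mathfrak S=\{0\}$.

\medskip
\noindent{\bf 2.} Call an operator $S$ \emph{regularizing} if, for every
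operator $T$, all intertwiners of $(T,S)$ are continuous. Our results
describe these operators in two different ways.

\begin{corollary}
Under \textup{CH}, an operator $S$ is regularizing if and only if it has no
eigenvalues and no closed invariant subspace $Z\neq\{0\}$ on which every
$S-\lambda$ has dense range. Under \AxA, an operator on a reflexive space
is regularizing if and only if it has no eigenvalues and no non-zero
divisible subspace.
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{nec} and Theorem~\ref{ch}. For
sufficiency in the first statement, the stability lemma gives a non-zero
polynomial $p$ such that every $S-\lambda$ has dense range on
$Z=\overline{p(S)\mathfrak S}$. Hence $Z=\{0\}$, and $\mathfrak S=\{0\}$ as
$p(S)$ is injective. For sufficiency in the second, use Lemma~\ref{div} and
Proposition~\ref{zero}.
\end{proof}

Thus a normal operator without eigenvalues on a non-zero Hilbert space is
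always regularizing under \AxA\ and never under CH. Here we use that normal
operators have no non-zero divisible subspaces \cite{vrb}.

\medskip
\noindent{\bf 3.} Proposition~\ref{zero} also applies to many operators on
non-reflexive separable spaces. By weak$^*$ compactness,
$Y_{\lambda,k}\subseteq(S^{**}-\lambda)^kY^{**}$. If $S$ is generalized
scalar, then so is $S^{**}$, and Vrbov\'a's theorem \cite{vrb} gives
$\bigcap_\lambda(S^{**}-\lambda)^kY^{**}=\{0\}$ for some $k$. Under \AxA,
Question~2 therefore has an affirmative answer for such $S$ and arbitrary
$T$. In general, however, our argument does not distinguish
$(S-\lambda)^kY$ from $Y_{\lambda,k}$, and we have not settled the
following.

\begin{problem}
Does Theorem~\ref{main} remain true if ``reflexive'' is replaced by
``separable''?
\end{problem}

\noindent{\bf 4.} Beyond \AxA, the proof of Theorem~\ref{main} uses only
the Baire property of projective sets, and this is needed only when $S$ has
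eigenvalues. Corollary~\ref{ind}, for its part, says nothing about models
in which both CH and \AxA\ fail.

\begin{problem}
Is the conclusion of Theorem~\ref{main} consistent relative to
\textup{ZFC} alone? Is the existence of a discontinuous intertwiner of
$(U,M)$ equivalent to \textup{CH}?
\end{problem}

\end{document}
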